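\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\btheta}{\bm{\theta}}

\begin{document}

\title{Short proofs of the convergence rates for Hebbian learning inspired regression from queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
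\maketitle

\begin{abstract}
Schmidt-Hieber and Koolen \cite{SHK} showed that a zeroth-order rule motivated by Hebbian learning estimates a $d$-dimensional regression vector from $k$ pairs of queries at the rate $d^2\log^2(d)/k.$ We give a short proof of this theorem, for the same learning rate and the same class of designs. It rests on the observation that each projection of an update is a product of three factors, whose moments can be bounded separately. The argument also saves a factor $\log(d).$ We further derive the two minimax lower bounds of \cite{SHK}, for adaptive and for nonadaptive queries, from a single Fisher information calculation.
\end{abstract}

\paragraph{Keywords:} Hebbian learning, linear regression, minimax rates, stochastic approximation, van Trees inequality, zeroth-order methods.

\textbf{MSC 2020:} Primary: 62L20; secondary: 62J05

\section{Introduction}

A synapse in a biological neural network has access to local activity and to a global reward signal, but not to the gradient of a loss. In \cite{SH}, learning under this constraint is modelled as a zeroth-order optimization method. A variant of this method is analyzed in \cite{SHK} for linear regression, in a model where each training sample can only be queried twice. The main theorem there (Theorem 1) bounds the error of the iterates and gives the rate $\sigma^2d^2\log^2(d)/k.$ Two lower bounds (Theorems 2 and 4) show that this rate is nearly optimal and that it is in general out of reach if the queries are fixed in advance.

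The proof of the main theorem in \cite{SHK} writes the iterates as an autoregressive process with random coefficients and derives an exact recursion for their second moment matrix. Two $d\times d$ matrices of mixed moments enter this recursion. They are evaluated entry by entry and then bounded term by term. Finally, the recursion is unrolled and estimated separately before and after a burn-in time.

We show that these computations can be avoided. Projected on a fixed direction, an update is a product of three factors, each of which is, up to a shift, a sum of independent symmetric variables. One symmetry and H\"older's inequality give its mean and a bound on its second moment. This leads to a scalar recursion that is solved by a short induction. The resulting bound implies the one in \cite{SHK}, holds for every $k$ and $d,$ and has an explicit constant. We also make explicit a restriction on the size of the perturbations that is used, but not stated, in \cite{SHK} and without which the theorem is false.

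The lower bounds in \cite{SHK} combine Assouad's lemma with Kullback-Leibler bounds for bivariate normal distributions. The nonadaptive case also needs a volume formula for tubes and a dyadic decomposition. We replace these steps by two integrations by parts, namely those behind the inequalities of van Trees and Hardy.

Section \ref{sec.ub} introduces the update rule and the query model and states the main theorem. Sections \ref{sec.adaptive} and \ref{sec.nonadaptive} treat the minimax risk for adaptive and nonadaptive queries. The origin of the tools is discussed in Section \ref{sec.lit}. The Appendix contains the proofs, none of which relies on a result from \cite{SHK}. The main theorem only needs Appendix \ref{app.ub}.

{\bf Notation:} We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\be_1,\ldots,\be_d$ for the standard basis. Symmetric matrices are compared in the Loewner order.

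\section{Upper bounds}
\label{sec.ub}

\subsection{The update rule}

Let $(\bX_1,Y_1),(\bX_2,Y_2),\ldots$ be i.i.d.\ copies of a pair $(\bX,Y)\in\mathbb{R}^d\times\mathbb{R}$ with
\[
Y=\bX^\top\btheta^\star+\eps,
\]
where $\eps\sim\mN(0,\sigma^2)$ is independent of $\bX=(X_1,\ldots,X_d)^\top$ and $\sigma>0.$ Set
\[
Q:=\E[\bX\bX^\top],\qquad \lambda:=\lambda_{\min}(Q),\qquad M_4:=1\vee\max_{i}\E[X_i^4].
\]
We only assume of the design that $\lambda>0$ and $M_4<\infty.$

For $A>0,$ let $\bU_1,\bU_1',\bU_2,\bU_2',\ldots$ be independent, uniformly distributed on $[-A,A]^d,$ and independent of the data. The starting value $\btheta_0$ is square integrable and independent of all these variables. Given learning rates $\alpha_k>0,$ the rule studied in \cite{SHK} is
\begin{align}
\begin{split}
\btheta_k&=\btheta_{k-1}+\alpha_k\bg_k,\\
\bg_k&:=\Big(\big(Y_k-\bX_k^\top(\btheta_{k-1}+\bU_k)\big)^2-\big(Y_k-\bX_k^\top(\btheta_{k-1}+\bU_k')\big)^2\Big)\bD_k,
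\end{split}
\label{eq.rule}
\end{align}
where $\bD_k:=e^{-\bU_k}-e^{\bU_k}$ is defined entrywise.

\subsection{The query model and the convergence rate}

In round $k$ of the query model, the statistician picks two vectors $\bv_k,\bv_k'$ and is told the residuals
\begin{align}
Z_k=Y_k-\bX_k^\top\bv_k,\qquad Z_k'=Y_k-\bX_k^\top\bv_k'.
\label{eq.queries}
\end{align}
The sample itself stays hidden. The rule \eqref{eq.rule} corresponds to $\bv_k=\btheta_{k-1}+\bU_k$ and $\bv_k'=\btheta_{k-1}+\bU_k'.$ Its error is described by
\[
\bW_k:=\btheta_k-\btheta^\star,\qquad S_k:=\E[\bW_k\bW_k^\top],
\]
and its excess risk is $\E[\bW_k^\top Q\bW_k]=\tr(QS_k).$ The following lemma contains all that we need to know about a single update. With $U$ uniform on $[-A,A],$ let $\mu:=\E[U(e^U-e^{-U})].$

\begin{lem}
\label{lem.step}
\begin{itemize}
\item[(i)] For every $A>0,$ we have $\E[\bg_k\,|\,\bW_{k-1}]=-2\mu Q\bW_{k-1}.$
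\item[(ii)] If $A\le 1\wedge(\sigma/\sqrt d),$ then $\tfrac23A^2\le\mu\le A^2$ and, for every unit vector $\bu,$
\[
\E\big[(\bu^\top\bg_k)^2\big]\le A^4M_4\big(216\,d^2\|S_{k-1}\|+756\,d\sigma^2\big).
\]
\end{itemize}
\end{lem}

The first part says that the error contracts on average by an amount of order $\alpha_kA^2\lambda.$ The second part says that the noise counteracts this by an amount of order $\alpha_k^2A^4M_4d^2.$ The learning rate below is small enough for the contraction to dominate.

\begin{thm}
\label{thm.main}
Let $a\ge1,$ $0<A\le1\wedge(\sigma/\sqrt d),$ and
\[
\alpha_k=\frac{11Ba}{A^2\lambda(Bk+ad^2)}\qquad\text{with}\quad B:=1\wedge\frac{\lambda^2}{2904M_4}.
\]
Then, for all $k\ge0,$
\begin{align}
\|S_k\|\le\Big(\frac{ad^2}{Bk+ad^2}\Big)^{a}\|S_0\|+\frac{8a\sigma^2d}{Bk+ad^2}.
\label{eq.main}
\end{align}
If $\tr(Q)\le d,$ the excess risk is at most $d$ times the right hand side.
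\end{thm}

To recover Theorem 1 of \cite{SHK}, take $d\ge9,$ $A=\sigma/\sqrt d\le1,$ and $a=\log(d).$ Then $\alpha_k$ and $B$ are exactly as chosen there, and \eqref{eq.main} implies
\begin{align}
\|S_k\|\le\Big(\frac{2d^2\log(d)}{Bk}\Big)^{\log(d)}\|S_0\|+C\frac{\sigma^2d\log^2(d)}{k}
\label{eq.original}
\end{align}
with $C=8/B,$ which depends only on $M_4$ and $\lambda.$ This inequality for $k>2d^2\log(d)/B,$ together with the corresponding bound on the excess risk, is the assertion of that theorem. In fact, \eqref{eq.main} gives $\log(d)$ in place of $\log^2(d).$

The condition $A\le1$ is absent from the statement in \cite{SHK}, but it is a hypothesis of Lemma 3 there, on which the proof depends. Some such condition is necessary. Take $\bX\sim\mN(0,I_d),$ a deterministic $\btheta_0,$ $a=\log(d),$ and $A=\sigma/\sqrt d,$ and fix $d\geq 9$ and $k>2d^2\log(d)/B.$ By Lemma \ref{lem.step}(i),
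\[
\|S_k\|\ge\big\|\E[\bW_k]\big\|^2=\|S_0\|\prod_{\ell=1}^k(1-2\alpha_\ell\mu)^2.
\]
Here $\alpha_\ell A^2$ does not depend on $\sigma,$ whereas $\mu\ge\E[U^4]/3=A^4/15.$ For large $\sigma,$ the product therefore exceeds one. Letting $\|S_0\|\to\infty$ then contradicts \eqref{eq.original}, whatever the value of $C.$ With the choice $A=1\wedge(\sigma/\sqrt d),$ Theorem \ref{thm.main} covers every noise level.

\section{Lower bound for adaptive queries}
\label{sec.adaptive}

From now on, $\bX\sim\mN(0,I_d)$ and the regression vector is denoted by $\btheta.$ A query strategy chooses $\bv_\ell,\bv_\ell'$ as measurable functions of the earlier residuals \eqref{eq.queries} and of exogenous randomness. The latter is independent of the samples, and its law does not depend on $\btheta.$ An estimator $\wh\btheta$ may use the residuals of all $k\geq 1$ rounds and the exogenous randomness. For $R>0,$ define
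\[
\mathcal{R}_k:=\inf\ \sup_{\|\btheta\|\le R}\E_{\btheta}\big[\|\wh\btheta-\btheta\|^2\big],
\]
where the infimum runs over all strategies and estimators.

We bound $\mathcal{R}_k$ from below by a Bayes risk. With $h:=R/\sqrt d,$ draw $\btheta$ from the density
\begin{align}
q(\btheta):=\prod_{i=1}^d\frac1h\cos^2\Big(\frac{\pi\theta_i}{2h}\Big)\mathbf{1}(|\theta_i|\le h),
\label{eq.prior}
\end{align}
which is continuously differentiable and supported in $\{\|\btheta\|\le R\}.$ Let $L_\ell$ be the line through $\bv_\ell$ and $\bv_\ell'.$ If the two points coincide, take the line through $\bv_\ell$ with direction $\be_1.$ The information gained in round $\ell$ is controlled by
\[
\tau_\ell^2:=\sigma^2+\dist(\btheta,L_\ell)^2.
\]

\begin{lem}
\label{lem.info}
If the strategy and the estimator use no exogenous randomness, then
\[
\E\big[\|\wh\btheta-\btheta\|^2\big]\ge\frac{d^2}{\pi^2d^2/R^2+3\sum_{\ell=1}^k\E[\tau_\ell^{-2}]},
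\]
where the expectations are over $\btheta\sim q$ and the data.
\end{lem}

The trivial bound $\tau_\ell\ge\sigma$ now gives the adaptive lower bound.

\begin{thm}
\label{thm.adaptive}
For all $d,k\ge1,$
\[
\mathcal{R}_k\ge\frac1{13}\Big(R^2\wedge\frac{d^2}{k}\sigma^2\Big).
\]
\end{thm}

This contains Theorem 2 of \cite{SHK}, which assumes $d\ge3$ and $k\ge d^2$ and has the constant $(1-1/\sqrt2)/162.$

\section{Minimax risk for nonadaptive queries}
\label{sec.nonadaptive}

A strategy is nonadaptive if the query vectors depend on the exogenous randomness only. Write $\mathcal{R}_k^{\rm na}$ for the minimax risk over these strategies. By Lemma \ref{lem.info}, a round is informative only if $L_\ell$ passes close to $\btheta.$ An adaptive strategy can learn to achieve this, but a line that is fixed in advance typically stays at a distance of order $R.$

\begin{lem}
\label{lem.hardy}
If $d\ge6,$ $\btheta\sim q,$ and $L$ is a fixed line, then
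\[
\E\Big[\frac1{\sigma^2+\dist(\btheta,L)^2}\Big]\le\frac{4\pi^2}{(R\vee\sigma)^2}.
\]
\end{lem}

\begin{thm}
\label{thm.nonadaptive}
Let $d\ge6,$ $k\ge1,$ and $r_k:=R^2\wedge\frac{d^2}{k}(R\vee\sigma)^2.$ Then
\[
\frac{r_k}{129}\le\mathcal{R}_k^{\rm na}\le6r_k.
\]
\end{thm}

The first inequality is Theorem 4 of \cite{SHK} with $1/129$ in place of $2^{-18}.$ The second is included for completeness. Its counterpart, Theorem 3 of \cite{SHK}, is stated for a one-query estimator whose formula involves the unknown $\|\btheta\|^2.$ We use the second query to cancel this term.

Combining the results quantifies the benefit of adaptive queries.

\begin{cor}
\label{cor.gap}
Let $d\ge6,$ $\sigma=1,$ $R=\sqrt d,$ $a>1,$ and $k\ge(a/B)d^{2+2/(a-1)}.$ Run \eqref{eq.rule} with $\btheta_0=0,$ $A=1/\sqrt d,$ and the learning rate of Theorem \ref{thm.main}. Then
\[
\frac{d^2}{13k}\le\mathcal{R}_k\le\sup_{\|\btheta\|\le R}\E_{\btheta}\big[\|\btheta_k-\btheta\|^2\big]\le\frac{9a}{B}\,\frac{d^2}{k},
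\qquad\text{while}\qquad
\mathcal{R}_k^{\rm na}\ge\frac{d^3}{129k}.
\]
\end{cor}

For $a=\log(d)$ and $d\ge8,$ the condition on $k$ holds once $k\ge e^4d^2\log(d)/B.$ This covers Corollary 1 of \cite{SHK}. For fixed $a,$ the Hebbian rule attains the minimax rate without a logarithmic factor, at the price of a longer burn-in.

\section{Related literature}
\label{sec.lit}

The model, the form of the learning rate, and the rates up to logarithmic factors are due to \cite{SHK}. We know of no other proofs of these results. The closest later or concurrent work concerns forward gradient descent in the linear model. For Gaussian design, \cite{BS} obtains the rate $d^2\log(d)/k$ from an exact recursion for the second moment matrix, and the free parameter $a$ in our learning rate is taken from there. Rates without logarithmic factors for bounded designs and repeated sampling are proved in \cite{DS}.

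Analyzing a stochastic approximation scheme through the mean and the second moment of one step, followed by an induction, is classical \cite{Chung,NJLS}. For two-point zeroth-order methods, see \cite{DJWW}. Lemma \ref{lem.moments} below is the usual proof of Khintchine's inequality \cite{Khintchine} for even exponents.

Lemma \ref{lem.info} is an instance of the van Trees inequality \cite{vT,GL}. Its trace form, with the prior \eqref{eq.prior} and the additivity of Fisher information over rounds, is used in \cite{BHO} for sequential protocols under communication constraints, and we follow the same plan. Lemma \ref{lem.hardy} is the multidimensional version of Hardy's inequality \cite{HLP}, applied to $\sqrt q$ in the directions orthogonal to $L.$ We give its standard proof by a divergence computation, which is familiar in statistics from shrinkage estimation \cite{Stein}. What is new here is the way these tools are applied to the query model.

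\appendix

\section{Proofs for the upper bound}
\label{app.ub}

\subsection{Moments of symmetric sums}

\begin{lem}
\label{lem.moments}
Let $\zeta=\sum_i\xi_i$ be a finite sum of independent symmetric variables with $|\xi_i|\le b_i,$ and set $b^2:=\sum_ib_i^2.$ Then $\E[\zeta^4]\le3b^4$ and $\E[\zeta^6]\le15b^6.$
\end{lem}

\begin{proof}
Let $G_i$ be independent standard normal variables. The odd moments of $\xi_i$ and $b_iG_i$ vanish, and $0\le\E[\xi_i^{2j}]\le b_i^{2j}\le\E[(b_iG_i)^{2j}].$ Expanding the powers shows that the even moments of $\zeta$ are at most those of $\sum_ib_iG_i\sim\mN(0,b^2).$
\end{proof}

\subsection{Proof of Lemma \ref{lem.step}}

We drop the index $k$ and write $\bW=\bW_{k-1}.$ Let $r:=\eps-\bX^\top\bW$ be the unperturbed residual. For a unit vector $\bu,$ set
\[
\zeta_1:=\bX^\top(\bU'-\bU),\qquad\zeta_2:=\bX^\top(\bU+\bU'),\qquad\zeta_3:=\bu^\top\bD.
\]
Factoring the difference of squares in \eqref{eq.rule} gives
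\[
\bu^\top\bg=\zeta_1(2r-\zeta_2)\zeta_3.
\]
Denote by $\E'$ the expectation over $(\bU,\bU')$ alone. Replacing $(\bU,\bU')$ by $(-\bU,-\bU')$ preserves the distribution and changes the sign of each $\zeta_i.$ Products of an odd number of these factors thus have mean zero, and so
\begin{align}
\E'[\bu^\top\bg]=2r\,\E'[\zeta_1\zeta_3],\qquad
\E'[(\bu^\top\bg)^2]=4r^2\,\E'[\zeta_1^2\zeta_3^2]+\E'[\zeta_1^2\zeta_2^2\zeta_3^2].
\label{eq.parity}
\end{align}

(i) Since $\E[\bU\bD^\top]=-\mu I_d$ and $\E[\bU'\bD^\top]=0,$ we have $\E'[\zeta_1\zeta_3]=\mu\bX^\top\bu.$ Hence $\E'[\bg]=2\mu r\bX,$ and the claim follows from $\E[r\bX\,|\,\bW]=-Q\bW.$

(ii) For $|x|\le1,$ we have $2|x|\le|e^x-e^{-x}|\le3|x|.$ As $\E[U^2]=A^2/3,$ this gives the bounds on $\mu.$ It also shows that the entries of $\bD$ are at most $3A$ in absolute value. Under $\E',$ Lemma \ref{lem.moments} therefore applies to $\zeta_1$ and $\zeta_2$ with $b^2=2A^2\|\bX\|^2,$ and to $\zeta_3$ with $b^2=9A^2.$ By H\"older's inequality,
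\[
\E'[\zeta_1^2\zeta_3^2]\le3\cdot2A^2\|\bX\|^2\cdot9A^2,\qquad
\E'[\zeta_1^2\zeta_2^2\zeta_3^2]\le15\cdot\big(2A^2\|\bX\|^2\big)^2\cdot9A^2.
\]
Inserting this in \eqref{eq.parity} yields
\[
\E[(\bu^\top\bg)^2]\le216A^4\,\E\big[r^2\|\bX\|^2\big]+540A^6\,\E\big[\|\bX\|^4\big].
\]
Now $\E[\|\bX\|^2]\le dM_4$ and $\E[\|\bX\|^4]\le d^2M_4.$ Because $\eps,\bX,\bW$ are independent,
\[
\E\big[r^2\|\bX\|^2\big]=\E\big[(\sigma^2+\bX^\top S_{k-1}\bX)\|\bX\|^2\big]\le M_4\big(d\sigma^2+d^2\|S_{k-1}\|\big).
\]
Using $A^2d^2\le d\sigma^2$ for the remaining term completes the proof.\qed

\subsection{Proof of Theorem \ref{thm.main}}

Since $\lambda\le\E[X_1^2]\le\sqrt{M_4},$ we have $B=\lambda^2/(2904M_4).$ Define $\beta_k:=a/(k+ad^2/B)$ for $k\geq 0.$ Then
\begin{align}
\beta_k\le\frac B{d^2},\qquad\alpha_kA^2=\frac{11\beta_k}{\lambda},\qquad\alpha_k^2A^4M_4=\frac{\beta_k^2}{24B}.
\label{eq.beta}
\end{align}
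By Lemma \ref{lem.step}(i), $\E[\bW_k\,|\,\bW_{k-1}]=T_k\bW_{k-1}$ with $T_k:=I_d-2\alpha_k\mu Q.$ The bounds on $\mu$ and $\|Q\|\le\tr(Q)\le d\sqrt{M_4}$ give
\[
2\alpha_k\mu\lambda\ge\frac{44}3\beta_k\ge14\beta_k,\qquad
2\alpha_k\mu\|Q\|\le\frac{22B\sqrt{M_4}}{\lambda d}\le1.
\]
Thus $0\le T_k\le(1-14\beta_k)I_d,$ and in particular $\|T_k\|^2\le1-14\beta_k.$

Let $\bu$ be a unit vector. Conditionally on $\bW_{k-1},$ split the second moment of $\bu^\top\bW_k$ into squared mean and variance. The variance is that of $\alpha_k\bu^\top\bg_k,$ so
\[
\bu^\top S_k\bu\le\bu^\top T_kS_{k-1}T_k\bu+\alpha_k^2\,\E[(\bu^\top\bg_k)^2].
\]
Maximizing over $\bu$ and applying Lemma \ref{lem.step}(ii) and \eqref{eq.beta}, we obtain, with $c:=8d\sigma^2/B,$
\begin{align}
\|S_k\|\le\Big(1-14\beta_k+\frac{9d^2\beta_k^2}{B}\Big)\|S_{k-1}\|+\frac{32d\sigma^2\beta_k^2}{B}
\le(1-5\beta_k)\|S_{k-1}\|+4c\beta_k^2.
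\label{eq.recursion}
\end{align}

The claim \eqref{eq.main} reads
\[
\|S_k\|\le(\beta_k/\beta_0)^a\|S_0\|+c\beta_k,
\]
and it holds for $k=0.$ For $k\ge1,$ Bernoulli's inequality gives $(\beta_k/\beta_{k-1})^a=(1-\beta_k/a)^a\ge1-\beta_k.$ Therefore,
\[
0\le1-5\beta_k\le(1-4\beta_k)(1-\beta_k)\le(1-4\beta_k)(\beta_k/\beta_{k-1})^a.
\]
If the claim holds for $k-1,$ then \eqref{eq.recursion} and $(\beta_k/\beta_{k-1})^a\le\beta_k/\beta_{k-1}$ imply
\[
\|S_k\|\le(\beta_k/\beta_0)^a\|S_0\|+(1-4\beta_k)c\beta_k+4c\beta_k^2=(\beta_k/\beta_0)^a\|S_0\|+c\beta_k.
\]
This proves \eqref{eq.main}. The bound on the excess risk follows from $\tr(QS_k)\le\tr(Q)\|S_k\|.$\qed

\section{Proofs for the lower bounds}
\label{app.lb}

The Fisher information of the prior \eqref{eq.prior} is
\[
J:=\E\big[\|\nabla\log q(\btheta)\|^2\big]=d\int_{-h}^h\frac{\pi^2}{h^3}\sin^2\Big(\frac{\pi t}{2h}\Big)\,dt=\frac{\pi^2d^2}{R^2}.
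\]
If $f\ge0$ is continuously differentiable with compact support and $\bF$ is a continuously differentiable vector field, integration by parts gives
\begin{align}
\int f\,\dv\bF\,d\btheta=-\int_{\{f>0\}}\langle\bF,\nabla\log f\rangle\,f\,d\btheta,
\label{eq.ibp}
\end{align}
because $\nabla f=0$ wherever $f=0.$ All derivatives in this section are with respect to $\btheta.$

\begin{proof}[Proof of Lemma \ref{lem.info}]
Write $L_\ell=\bv_\ell+\mathbb{R}\bu_\ell$ with a unit vector $\bu_\ell$ that is a measurable function of $(\bv_\ell,\bv_\ell'),$ and set
\[
N_\ell:=\bX_\ell^\top\bu_\ell,\qquad\by_\ell:=(I_d-\bu_\ell\bu_\ell^\top)(\btheta-\bv_\ell).
\]
Then $\tau_\ell^2=\sigma^2+\|\by_\ell\|^2.$ Since $Z_\ell'=Z_\ell+\langle\bv_\ell-\bv_\ell',\bu_\ell\rangle N_\ell,$ the query vectors and the estimator are functions of $O:=(N_\ell,Z_\ell)_{\ell\le k}.$ (A similar reduction is made in Lemma 2 of \cite{SHK}.) Define
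\[
\xi_\ell:=\frac{Z_\ell-\langle\btheta-\bv_\ell,\bu_\ell\rangle N_\ell}{\tau_\ell}=\frac{\eps_\ell+\bX_\ell^\top\by_\ell}{\tau_\ell}.
\]
As $\by_\ell\perp\bu_\ell,$ the variables $N_\ell$ and $\xi_\ell$ are independent and standard normal, conditionally on $\btheta$ and the earlier rounds. With $\varphi$ the standard normal density, $(\btheta,O)$ thus has the Lebesgue density
\[
f=q(\btheta)\prod_{\ell=1}^k\frac{\varphi(N_\ell)\varphi(\xi_\ell)}{\tau_\ell}.
\]
Fixing $O$ fixes all $\bv_\ell$ and $\bu_\ell,$ so $f$ is continuously differentiable in $\btheta$ with compact support, whatever the strategy. From $\nabla\tau_\ell=\by_\ell/\tau_\ell$ we find
\[
\nabla\log f=\nabla\log q+\sum_{\ell=1}^k\bpsi_\ell,\qquad
\bpsi_\ell:=\frac{\xi_\ell N_\ell}{\tau_\ell}\bu_\ell+\frac{\xi_\ell^2-1}{\tau_\ell^2}\by_\ell.
\]
Given $\btheta$ and the earlier rounds, $\bpsi_\ell$ has mean zero, and $\|\bpsi_\ell\|^2$ has mean $\tau_\ell^{-2}+2\|\by_\ell\|^2\tau_\ell^{-4}\le3\tau_\ell^{-2}.$ The $k+1$ summands are therefore orthogonal in $L^2,$ and
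\[
\E\big[\|\nabla\log f\|^2\big]\le J+3\sum_{\ell=1}^k\E[\tau_\ell^{-2}]<\infty.
\]
We may assume that the Bayes risk is finite. For fixed $O,$ apply \eqref{eq.ibp} to $\bF(\btheta)=\btheta-\wh\btheta,$ which has divergence $d.$ Integrating over $O$ gives $\E[\langle\wh\btheta-\btheta,\nabla\log f\rangle]=d,$ where Fubini's theorem applies because both factors are square integrable. The Cauchy-Schwarz inequality yields the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.adaptive}]
Fix the value of the exogenous randomness. By Lemma \ref{lem.info} and $\tau_\ell\ge\sigma,$ the Bayes risk is at least
\[
\frac{d^2}{\pi^2d^2/R^2+3k/\sigma^2}\ge\frac1{\pi^2+3}\Big(R^2\wedge\frac{d^2}k\sigma^2\Big).
\]
The bound survives averaging over the exogenous randomness. The maximal risk dominates the Bayes risk, and $\pi^2+3<13.$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.hardy}]
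Write $L=\bv+\mathbb{R}\bu$ with $\|\bu\|=1.$ Set $\by:=(I_d-\bu\bu^\top)(\btheta-\bv)$ and $\tau^2:=\sigma^2+\|\by\|^2.$ The vector field $\bF:=\by/\tau^2$ satisfies
\[
\|\bF\|\le\frac1\tau,\qquad\dv\bF=\frac{d-1}{\tau^2}-\frac{2\|\by\|^2}{\tau^4}\ge\frac{d-3}{\tau^2}.
\]
By \eqref{eq.ibp} with $f=q$ and the Cauchy-Schwarz inequality,
\[
(d-3)\,\E[\tau^{-2}]\le-\E\big[\langle\bF,\nabla\log q\rangle\big]\le\sqrt{J\,\E[\tau^{-2}]}.
\]
For $d\ge6,$ this gives $\E[\tau^{-2}]\le J/(d-3)^2\le4\pi^2/R^2.$ Also $\E[\tau^{-2}]\le1/\sigma^2,$ and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nonadaptive}]
Once the exogenous randomness is fixed, the lines $L_\ell$ are deterministic. By Lemmas \ref{lem.info} and \ref{lem.hardy}, the Bayes risk is at least
\[
\frac{d^2}{\pi^2d^2/R^2+12\pi^2k/(R\vee\sigma)^2}\ge\frac{r_k}{13\pi^2}\ge\frac{r_k}{129}.
\]
Averaging over the exogenous randomness proves the lower bound.

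If $r_k=R^2,$ the estimator $\wh\btheta=0$ gives the upper bound. Otherwise $k>d^2,$ and each coordinate $i$ can be assigned $\lfloor k/d\rfloor\ge k/(2d)$ rounds with query vectors $\bv=\be_i$ and $\bv'=-\be_i.$ Such a round reveals $((Z')^2-Z^2)/4=YX_i,$ which has mean $\theta_i$ and variance $\sigma^2+\|\btheta\|^2+\theta_i^2\le3(R\vee\sigma)^2.$ The coordinatewise averages have risk at most $6d^2(R\vee\sigma)^2/k=6r_k.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.gap}]
Since $k\ge d^2,$ the lower bounds follow from Theorems \ref{thm.adaptive} and \ref{thm.nonadaptive}. For the upper bound, set $t:=ad^2/(Bk).$ The condition on $k$ means that $t^{a-1}\le d^{-2}.$ As $\|S_0\|=\|\btheta\|^2\le d,$ Theorem \ref{thm.main} gives $\tr(S_k)\le d\|S_k\|\le d^2t^a+8t\le9t.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHO}
L.~P. Barnes, Y.~Han, and A.~\"Ozg\"ur.
Lower bounds for learning distributions under communication constraints via Fisher information.
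arXiv:1902.02890 (2019).

\bibitem{BS}
T.~Bos and J.~Schmidt-Hieber.
Convergence guarantees for forward gradient descent in the linear regression model.
arXiv:2309.15001 (2023).

\bibitem{Chung}
K.~L. Chung.
On a stochastic approximation method.
{\em Ann. Math. Statist. 25} (1954), 463--483.

\bibitem{DS}
N.~Dexheimer and J.~Schmidt-Hieber.
Improving the convergence rates of forward gradient descent with repeated sampling.
arXiv:2411.17567 (2024).

\bibitem{DJWW}
J.~C. Duchi, M.~I. Jordan, M.~J. Wainwright, and A.~Wibisono.
Optimal rates for zero-order convex optimization: the power of two function evaluations.
{\em IEEE Trans. Inform. Theory 61} (2015), 2788--2806.

\bibitem{GL}
R.~D. Gill and B.~Y. Levit.
Applications of the van Trees inequality: a Bayesian Cram\'er-Rao bound.
{\em Bernoulli 1} (1995), 59--79.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
{\em Inequalities}, 2nd ed.
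Cambridge University Press, 1952.

\bibitem{Khintchine}
A.~Khintchine.
\"Uber dyadische Br\"uche.
{\em Math. Z. 18} (1923), 109--116.

\bibitem{NJLS}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
{\em SIAM J. Optim. 19} (2009), 1574--1609.

\bibitem{SH}
J.~Schmidt-Hieber.
Interpreting learning in biological neural networks as zero-order optimization method.
arXiv:2301.11777 (2023).

\bibitem{SHK}
J.~Schmidt-Hieber and W.~M. Koolen.
Hebbian learning inspired estimation of the linear regression parameters from queries.
arXiv:2311.03483 (2023).

\bibitem{Stein}
C.~M. Stein.
Estimation of the mean of a multivariate normal distribution.
{\em Ann. Statist. 9} (1981), 1135--1151.

\bibitem{vT}
H.~L. van Trees.
{\em Detection, Estimation, and Modulation Theory, Part I}.
Wiley, 1968.

\end{thebibliography}

\end{document}
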